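\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\Lambda_L^{\alpha}}
\newcommand{\bil}{(\overline\psi\psi)}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tp}{\mathsf{T}}

\title{\bf Chiral Long-Range Order in Lattice Gross--Neveu Models:\\ a Short Proof for Every Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fabbri and Goller on Long-Range Order in three two-dimensional Euclidean lattice Gross--Neveu models with a large even number of flavors. The main observation is that the gap equation turns the effective potential of the Hubbard--Stratonovich field into a sum of non-negative functions of the singular values of one matrix. This bounds the potential from below by a nearest-neighbor double-well energy, for every field configuration. A single Chessboard Estimate and Peierls' argument then finish the proof. The three models are handled together, and the assumption of small coupling is not needed.
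\end{abstract}

\tableofcontents

\section{Introduction}

The Gross--Neveu model \cite{GN} is the standard two-dimensional example of a fermionic theory in which a quartic interaction generates a mass. When the number $N$ of flavors is large, a saddle-point computation predicts that the discrete chiral symmetry is broken and that the condensate $\overline\psi\psi$ is determined by a gap equation. The difficulty in proving this is that integrating out the fermions leaves a non-local potential, which must be controlled uniformly in the volume.

Kopper, Magnen and Rivasseau \cite{KMR} proved mass generation for a regularized continuum model by a cluster expansion. Fabbri and Goller \cite{FG} recently treated three lattice models going back to \cite{CER}. For small coupling and large even $N$ they proved Long-Range Order, with an order parameter close to its mean-field value. Their method is the combination of Reflection Positivity, Chessboard Estimates and contours developed in \cite{FL,FILS}. We know of no other proof of their theorem.

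Most of the work in \cite{FG} goes into energy estimates. The values of the field are divided into five regions. Further reflection arguments reduce the constrained minimization of the potential to constant fields and to fields of period four. For the latter, a Bloch determinant is computed in each model, and the resulting function of two variables is minimized. This last step requires small coupling.

In this paper we keep the framework of \cite{FG} and replace all of these energy estimates by one identity. Let $Q_\phi$ be the Dirac operator in the background $\phi$, let $m$ solve the finite-volume gap equation, and let $s_i$ be the singular values of $Q_\phi Q_m^{-1}$. The effective potential satisfies
\begin{equation}\label{eq:intro}
V(\phi)-V(m)=\frac12\sum_i\big(s_i^2-1-2\log s_i\big)\ \ge\ \frac12\sum_i(s_i-1)^2 .
\end{equation}
So the excess potential controls the distance from $Q_\phi$ to a rotated copy of $Q_m$. The lengths of the columns of $Q_\phi$ record $|\phi|$, and the scalar products of neighboring columns record the gradient of $\phi$. Rotations preserve both. Hence each deviation of $|\phi|$ from $m$, and each change of sign, has a definite cost.

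Locating the minimizers of a fermionic energy by squaring the one-particle operator and using concavity is an idea of Kennedy and Lieb \cite{KL}. Lebowitz and Macris \cite{LM} extended it to continuous fields. They found the ground states of the static Holstein model at every coupling, and its low-temperature phases at large coupling. The inequality $V(\phi)\ge V(m)$ contained in \eqref{eq:intro} is of this kind; here we keep the remainder and make it local. The middle term of \eqref{eq:intro} is a relative entropy of two Gaussian measures, and our intermediate bound \eqref{eq:columns} is a Gaussian case of Talagrand's transportation inequality \cite{Tal}, which we prove directly. Reflection Positivity of the three measures is due to \cite{FG}, following \cite{OS}; see \cite{Lieb} for a Hamiltonian counterpart. We reprove it with the Cauchy--Binet formula, a familiar device for factorizing fermion determinants (see e.g.\ \cite{Wen}).

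The argument has three steps:
\begin{enumerate}
\item a \emph{factorization of the determinant}, which gives Reflection Positivity;
\item a \emph{local lower bound on the effective potential}, derived from \eqref{eq:intro};
\item one \emph{exponential moment bound}, which controls both the size and the sign of the field.
\end{enumerate}
No result of \cite{FG} is assumed. Apart from textbook linear algebra, the only quoted theorem is the Chessboard Estimate.

Section \ref{sec:models} defines the models and states the theorem, and Section \ref{sec:RP} proves Reflection Positivity. Section \ref{sec:LRO} states two propositions and deduces the theorem from them. They are proved in Sections \ref{sec:potential} and \ref{sec:prob}. Appendix \ref{app:Dirac} checks the elementary properties of the Dirac operator.

\paragraph{Outlook.} Our constants depend on the coupling, so the continuum limit at fixed $N$ remains out of reach, as in \cite{FG}. We also leave open the decay of truncated correlations and the staggered models with odd $N$.

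\section{The Models}\label{sec:models}

\paragraph{Conventions.}
The label $\alpha\in\{\mathrm{NN},\mathrm{SN},\mathrm{SP}\}$ stands for naive fermions, staggered fermions with on-site interaction, and staggered fermions with plaquette interaction. Put $b=1$ for NN and SN, and $b=2$ for SP. Let $L\in4b\mathbb N$, and regard
\[
\Lambda_L\doteq\mathbb Z^2\cap(-\tfrac L2,\tfrac L2]^2
\]
as a torus, with sites $u=(u_0,u_1)$ and $w$. We partition it into \emph{cells}. These are single sites if $b=1$, and the sets $\{2k-1,2k\}\times\{2k'-1,2k'\}$ if $b=2$. The cells, denoted by $x,y$, form a torus $\T$ of side $n\doteq L/b\in4\mathbb N$.

Functions on $\Lambda_L$ are extended anti-periodically to $\mathbb Z^2$, that is, $f(u+Le_\mu)=-f(u)$. On such functions we set
\[
(T_\mu f)(u)\doteq f(u+e_\mu),\qquad \nabla_\mu\doteq\tfrac12(T_\mu-T_\mu^{-1}),\qquad\mu=0,1 .
\]
For $\phi\in\mathbb R^{\T}$, the operator $M_\phi$ multiplies by $\phi_x$ on the cell $x$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

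\paragraph{General Set-Up.}
Each model has $N$ flavors of Grassmann fields $\overline\psi_j,\psi_j$ on $\Lambda_L$, with $N$ even, a coupling $\lambda>0$, and a Dirac operator $\slashed D_\alpha$ specified below. Let $\bil_x$ be the sum of $\overline\psi\psi$ over the sites of the cell $x$, the flavors and, for NN, the two spin components. The action is
\[
S_\alpha\doteq\sum_{j=1}^N\overline\psi_j\slashed D_\alpha\psi_j-\frac{\lambda}{2N}\sum_{x\in\T}\bil_x^2 ,
\]
and $\langle\cdot\rangle_\alpha$ is the normalized Grassmann integral with weight $e^{-S_\alpha}$.

\paragraph{Effective bosonic measure.}
Write $e^{\frac\lambda{2N}\bil_x^2}$ as the average of $e^{\phi_x\bil_x}$ over a centered Gaussian variable $\phi_x$ of variance $\lambda/N$. Integration over the fermions then leads to
\begin{equation}\label{eq:mu}
d\mu_\alpha(\phi)\doteq\frac1Z\,\det(\slashed D_\alpha-M_\phi)^N\prod_{x\in\T}e^{-\frac N{2\lambda}\phi_x^2}\,d\phi_x .
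\end{equation}
We will see that the determinant is real, so this is a probability measure.

\paragraph{Order parameter.}
An insertion of $\bil_x$ acts as $\partial/\partial\phi_x$ on the power of the determinant. Integrating by parts twice gives
\begin{equation}\label{eq:HS}
\big(\tfrac\lambda N\big)^2\big\langle\bil_x\bil_y\big\rangle_\alpha=\langle\phi_x\phi_y\rangle_{\mu_\alpha}-\tfrac\lambda N\,\delta_{x,y}.
\end{equation}

\subsection{Staggered Fermions (SN and SP)}

These two models differ only in the size of the cells. Their common Dirac operator is
\[
\slashed D_{\mathrm{SN}}=\slashed D_{\mathrm{SP}}=D\doteq\nabla_0+(-1)^{u_0}\nabla_1 .
\]

\begin{lemma}[Properties of the Dirac operator]\label{lem:Dirac}
\leavevmode
\begin{enumerate}
\item The matrix $D$ is real and antisymmetric. Its entry $D_{uw}$ is $\pm\frac12$ if $u,w$ are neighbors, and $0$ otherwise.
\item $D^2=\nabla_0^2+\nabla_1^2$.
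\item As a function of $\phi$, $\det(D-M_\phi)$ is invariant under the translations of $\T$ and under the exchange of the two axes.
\end{enumerate}
\end{lemma}

The verification is in Appendix \ref{app:Dirac}. We set $Q_\phi\doteq M_\phi-D$. Since $L^2$ is even, $\det Q_\phi=\det(D-M_\phi)$.

\subsection{Naive Fermions (NN)}\label{ssec:NN}

Here $\slashed D_{\mathrm{NN}}\doteq\gamma_0\nabla_0+\gamma_1\nabla_1$, where $\gamma_0=\sigma^y$ and $\gamma_1=\sigma^x$ are Pauli matrices. We use the spin diagonalization of Kawamoto and Smit \cite{KS}. The matrices $\Omega_u\doteq\gamma_0^{u_0}\gamma_1^{u_1}$ are $L$-periodic in $u$ and satisfy
\[
\Omega_u^{-1}\gamma_0\,\Omega_{u\pm e_0}=\mathbf 1_2,\qquad \Omega_u^{-1}\gamma_1\,\Omega_{u\pm e_1}=(-1)^{u_0}\mathbf 1_2 .
\]
Conjugation by $\Omega$ therefore turns $\slashed D_{\mathrm{NN}}-M_\phi$ into two copies of $D-M_\phi$. It follows that $\mu_{\mathrm{NN}}$ with parameters $(N,\lambda)$ equals $\mu_{\mathrm{SN}}$ with parameters $(2N,2\lambda)$.

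\subsection{Main result}

Let $C_\alpha=1,\frac12,2$ for $\alpha=\mathrm{NN},\mathrm{SN},\mathrm{SP}$ respectively. The mean-field potential
\[
v^\alpha_\lambda(\varphi)\doteq\frac{\varphi^2}{2\lambda}-C_\alpha\iint_{[-\pi,\pi]^2}\frac{d^2p}{(2\pi)^2}\log\big(\varphi^2+\sin^2p_0+\sin^2p_1\big)
\]
has a unique positive minimizer $\varphi^\star_\alpha(\lambda)$, as we recall in Section \ref{sec:LRO}.

\begin{thm}[Chiral Long-Range Order]\label{thm:main}
Fix $\alpha\in\{\mathrm{NN},\mathrm{SN},\mathrm{SP}\}$, $\lambda>0$ and $\varepsilon\in(0,1)$. There are $N_0(\lambda,\varepsilon)$ and $L_0(\lambda,\varepsilon)$ such that, for every even $N\ge N_0$, every $L\ge L_0$ in $4b\mathbb N$, and all $x,y\in\T$,
\begin{equation}\label{eq:main}
(1-\varepsilon)\big(\tfrac N\lambda\big)^2\varphi^\star_\alpha(\lambda)^2\le\big\langle\bil_x\bil_y\big\rangle_\alpha\le(1+\varepsilon)\big(\tfrac N\lambda\big)^2\varphi^\star_\alpha(\lambda)^2 .
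\end{equation}
In particular, the same bounds hold for $|\T|^{-2}\sum_{x,y\in\T}\langle\bil_x\bil_y\rangle_\alpha$.
\end{thm}

\begin{remark}
\leavevmode
\begin{enumerate}
\item \textbf{Range of couplings.} Theorem 1 of \cite{FG} is the averaged statement for $\lambda\le\lambda_0$; the pointwise form is also noted there. Since $N_0$ depends on $\lambda$, our result does not conflict with the expected absence of order at fixed $N$ and very large $\lambda$.
\item \textbf{Reduction to staggered fermions.} We have $v^{\mathrm{NN}}_\lambda=2v^{\mathrm{SN}}_{2\lambda}$, and the substitution $(N,\lambda)\mapsto(2N,2\lambda)$ preserves $N/\lambda$. By \eqref{eq:HS} and Section \ref{ssec:NN}, the NN case follows from the SN case. \emph{From now on $\alpha\in\{\mathrm{SN},\mathrm{SP}\}$}, so that $C_\alpha=b^2/2$. We write $\mu$ for $\mu_\alpha$ and $\varphi^\star$ for $\varphi^\star_\alpha(\lambda)$.
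\end{enumerate}
\end{remark}

\section{Reflection Positivity}\label{sec:RP}

\begin{defn}
A \emph{cut} is a pair of opposite horizontal or vertical lines running between the cells of $\T$. It divides the torus into two halves, exchanged by a reflection $\vartheta$. Put $(\Theta\phi)_x\doteq\phi_{\vartheta x}$. A measure is \emph{reflection positive} if, for every cut, it is invariant under $\Theta$ and $\langle F(\phi)F(\Theta\phi)\rangle\ge0$ for every bounded real function $F$ of the fields in one half.
\end{defn}

\begin{thm}[Reflection Positivity]\label{thm:RP}
The measure $\mu$ is translation invariant and reflection positive.
\end{thm}

\begin{proof}
By Lemma \ref{lem:Dirac}, $\mu$ is invariant under translations and under the exchange of the axes. So it suffices to consider $\vartheta u=(1-u_0,u_1)$, with the half $\Lambda_+\doteq\{u\in\Lambda_L:u_0\ge1\}$.

This reflection changes the sign of $\nabla_0$ and of $(-1)^{u_0}$. Hence $D_{\vartheta u,\vartheta w}=-D_{uw}=D_{wu}$ for $u,w\in\Lambda_+$. The halves are joined by the edges $\{u,\vartheta u\}$ with $u_0=1$ or $u_0=L/2$. In both cases $D_{u,\vartheta u}=-\frac12$; in the second case the sign comes from anti-periodicity.

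Let $P$ be the projection onto these two rows of $\Lambda_+$, and let $K_\phi$ be the restriction of $Q_\phi$ to $\Lambda_+$. Identifying the other half with $\Lambda_+$ through $\vartheta$, we get
\[
Q_\phi=\begin{pmatrix}K_\phi&\frac12P\\[2pt]-\frac12P&K_{\Theta\phi}^\tp\end{pmatrix}.
\]
For almost every $\phi$ the diagonal blocks are invertible. Set $G_\phi\doteq\frac12PK_\phi^{-1}P$. Take the Schur complement, expand in principal minors, and apply the Cauchy--Binet formula:
\[
\det Q_\phi=\det K_\phi\,\det K_{\Theta\phi}\,\det\big(1+G_{\Theta\phi}^\tp G_\phi\big)=\sum_{|I|=|J|}f_{IJ}(\phi)\,f_{IJ}(\Theta\phi).
\]
Here $I,J\subset\Lambda_+$, and $f_{IJ}(\phi)$ is $\det K_\phi$ times the $(I,J)$ minor of $G_\phi$. By Jacobi's formula for the minors of an inverse, $f_{IJ}$ is a real polynomial in the fields of $\Lambda_+$.

Raise this identity to the power $N$ and multiply by the Gaussian weight. The density of $\mu$ becomes a finite sum $\sum_kF_k(\phi)F_k(\Theta\phi)$, where each $F_k$ is a real integrable function of the fields in $\Lambda_+$. Thus $\mu$ is invariant under $\Theta$, and $\langle F(\phi)F(\Theta\phi)\rangle_\mu=\sum_k(\int FF_k)^2\ge0$.
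\end{proof}

\section{Long-Range Order}\label{sec:LRO}

The density of $\mu$ is proportional to $e^{-NV}$, where
\[
V(\phi)\doteq\frac1{2\lambda}\sum_{x\in\T}\phi_x^2-\log|\det Q_\phi|\ \in\ \mathbb R\cup\{+\infty\}.
\]

\paragraph{The gap equation.}
For $\varphi>0$ we have $(v^\alpha_\lambda)'(\varphi)=\varphi\,(\lambda^{-1}-b^2g(\varphi))$, with
\[
g(\varphi)\doteq\iint_{[-\pi,\pi]^2}\frac{d^2p}{(2\pi)^2}\,\frac1{\varphi^2+\sin^2p_0+\sin^2p_1}.
\]
The function $g$ decreases continuously and strictly from $+\infty$ to $0$. So $v^\alpha_\lambda$ has a unique positive minimizer, determined by $b^2g(\varphi^\star)=1/\lambda$.

Let $g_L$ be the average of the same integrand over the $L^2$ momenta $p\in\frac{2\pi}L(\mathbb Z+\frac12)^2\cap(-\pi,\pi]^2$. These Riemann sums are continuous and strictly decreasing in $\varphi$, and they converge pointwise to $g$. Therefore, for large $L$, there is a unique $m=m_L>0$ such that
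\begin{equation}\label{eq:gap}
b^2g_L(m)=1/\lambda,\qquad\text{and}\qquad m_L\to\varphi^\star\ \text{ as }L\to\infty .
\end{equation}
Henceforth $L$ is large enough that $\varphi^\star/2\le m\le2\varphi^\star$. \emph{The positive constants $c,C,C_1,\kappa$ depend only on $\lambda$}, and $c,C$ may change from line to line.

\paragraph{Comparison with a local energy.}
We also write $m$ for the constant field with value $m$, and set $W(\phi)\doteq V(\phi)-V(m)$. Let $\sigma_x\doteq1$ if $\phi_x\ge0$, and $\sigma_x\doteq-1$ otherwise. Define
\[
H(\phi)\doteq\sum_{x\in\T}(|\phi_x|-m)^2+\#\big\{\text{edges }\{x,y\}\text{ of }\T:\ \sigma_x\ne\sigma_y\big\}.
\]

\begin{proposition}[Bounds on the effective potential]\label{prop:pot}
There are $\kappa,C>0$ such that:
\begin{enumerate}
\item $W(\phi)\ge2\kappa H(\phi)$ for every $\phi\in\mathbb R^{\T}$;
\item $W(\phi)\le C\sum_x(\phi_x-m)^2$ whenever $\max_x|\phi_x-m|\le m/2$.
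\end{enumerate}
\end{proposition}

Together with Reflection Positivity, these bounds give the two estimates we need.

\begin{proposition}[Size and sign of the field]\label{prop:prob}
For every even $N\ge2$ and all $x,y\in\T$,
\begin{align}
\big\langle(|\phi_x|-m)^2\big\rangle_\mu&\le C/N,\label{eq:size}\\
\mu(\sigma_x\ne\sigma_y)&\le Ce^{-\kappa N}.\label{eq:sign}
\end{align}
\end{proposition}

We first deduce the theorem, and then prove the two propositions.

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:size}, $\phi_x-m\sigma_x$ has norm at most $CN^{-1/2}$ in $L^2(\mu)$. By \eqref{eq:sign}, $1\ge\langle\sigma_x\sigma_y\rangle_\mu\ge1-Ce^{-\kappa N}$. The Cauchy--Schwarz inequality gives $|\langle\phi_x\phi_y\rangle_\mu-m^2|\le CN^{-1/2}$. Inserting this in \eqref{eq:HS}, we obtain
\[
\Big|\big(\tfrac\lambda N\big)^2\big\langle\bil_x\bil_y\big\rangle_\alpha-(\varphi^\star)^2\Big|\le\frac C{\sqrt N}+\big|m_L^2-(\varphi^\star)^2\big| .
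\]
Choose $N_0$ and, using \eqref{eq:gap}, $L_0$ so that each term on the right is at most $\varepsilon(\varphi^\star)^2/2$. This proves \eqref{eq:main}.\qed

\section{Proof of Proposition \ref{prop:pot}}\label{sec:potential}

\subsection{The singular value identity}

Let $A\doteq Q_m^\tp Q_m=m^2-D^2$. By Lemma \ref{lem:Dirac}, $A$ is diagonalized by the anti-periodic plane waves, with eigenvalues $m^2+\sin^2p_0+\sin^2p_1$. Consequently
\begin{equation}\label{eq:A}
\|Q_m\|^2\le m^2+2,\qquad\|Q_m^{-1}\|\le\frac1m,\qquad(A^{-1})_{uu}=g_L(m)=\frac1{b^2\lambda}.
\end{equation}
Let $s_i$ be the singular values of $Y\doteq Q_\phi Q_m^{-1}$. Since $D$ is antisymmetric,
\[
Q_\phi^\tp Q_\phi=(M_\phi+D)(M_\phi-D)=A+(M_\phi^2-m^2)+[D,M_\phi].
\]
Multiply by $A^{-1}$ and take the trace. The commutator drops out, because $D$ commutes with $A$. Each cell has $b^2$ sites, so \eqref{eq:A} gives
\[
\sum_i(s_i^2-1)=\tr\big(A^{-1}Q_\phi^\tp Q_\phi-1\big)=\frac1\lambda\sum_{x\in\T}(\phi_x^2-m^2).
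\]
Also $\prod_is_i=|\det Q_\phi|/|\det Q_m|$. Therefore
\begin{equation}\label{eq:identity}
W(\phi)=\frac12\sum_i\big(s_i^2-1-2\log s_i\big)=\frac12\sum_i(s_i-1)^2+\sum_i(s_i-1-\log s_i).
\end{equation}
The quantity $s-1-\log s$ is always non-negative, and it is at most $(s-1)^2$ for $s\ge\frac12$.

\subsection{Lower bound}

Take a polar decomposition $Y=O(Y^\tp Y)^{1/2}$, with $O$ orthogonal. By \eqref{eq:identity}, $\|Y-O\|_\HS^2=\sum_i(s_i-1)^2\le2W$. Let $q_u$ and $q_u'$ be the $u$-th columns of $Q_\phi$ and of $OQ_m$, and put $\delta_u\doteq|q_u-q_u'|$. Then
\begin{equation}\label{eq:columns}
\sum_{u\in\Lambda_L}\delta_u^2=\|(Y-O)Q_m\|_\HS^2\le2(m^2+2)\,W(\phi).
\end{equation}

If $u$ lies in the cell $x$, then $q_u$ has the entry $\phi_x$ at $u$, and the entries $\pm\frac12$ at the four neighbors of $u$. Let $w$ be one of these neighbors, lying in the cell $y$. The sites $u$ and $w$ have no common neighbor, so
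\[
|q_u|=\sqrt{1+\phi_x^2},\qquad |q_u\cdot q_w|=|\phi_xD_{uw}+\phi_yD_{wu}|=\tfrac12|\phi_x-\phi_y| .
\]
The same formulas for the constant field, and the orthogonality of $O$, give
\[
|q_u'|=r\doteq\sqrt{1+m^2},\qquad q_u'\cdot q_w'=0 .
\]

\paragraph{Lengths.}
The triangle inequality gives $|\sqrt{1+\phi_x^2}-r|\le\delta_u$. Hence
\begin{equation}\label{eq:lengths}
\big||\phi_x|-m\big|=\frac{\sqrt{1+\phi_x^2}+r}{|\phi_x|+m}\,\Big|\sqrt{1+\phi_x^2}-r\Big|\le\Big(1+\frac2m\Big)\delta_u .
\end{equation}

\paragraph{Scalar products.}
Expanding $q_u\cdot q_w$ around $q_u'\cdot q_w'=0$ gives $\frac12|\phi_x-\phi_y|\le r(\delta_u+\delta_w)+\delta_u\delta_w$. If $\sigma_x\ne\sigma_y$, then $|\phi_x-\phi_y|=|\phi_x|+|\phi_y|$, and \eqref{eq:lengths} yields
\[
2m\le\Big(1+\frac2m+2r\Big)(\delta_u+\delta_w)+2\delta_u\delta_w .
\]
This forces $\delta_u^2+\delta_w^2\ge c$.

Now sum the square of \eqref{eq:lengths} over the cells. Sum the last bound over the edges $\{x,y\}$ with $\sigma_x\ne\sigma_y$, choosing for each of them one pair of neighbors $u\in x$, $w\in y$. A site occurs in at most four pairs, so $H(\phi)\le C\sum_u\delta_u^2$. By \eqref{eq:columns}, item 1 follows.

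\subsection{Upper bound}

Suppose that $\max_x|\phi_x-m|\le m/2$. By \eqref{eq:A}, $Y-1=(M_\phi-m)Q_m^{-1}$ has norm at most $\frac12$, so every $s_i\ge\frac12$. Using \eqref{eq:identity} and then $\tr Y\le\sum_is_i$, we find
\[
W(\phi)\le\frac32\sum_i(s_i-1)^2\le\frac32\|Y-1\|_\HS^2\le\frac{3b^2}{2m^2}\sum_x(\phi_x-m)^2 .
\]
This is item 2.\qed

\section{Proof of Proposition \ref{prop:prob}}\label{sec:prob}

A \emph{square} is a $2\times2$ block of cells. Sorting the squares by the parities of the coordinates of their lower left corner gives four \emph{tilings} of $\T$, each with $n^2/4$ squares. We use the following special case of the estimate of \cite{FILS}; see \cite[Theorem 10.11]{FV}.

\begin{thm}[Chessboard Estimate]\label{thm:chess}
Let $n\in4\mathbb N$, and let $\nu$ be a translation invariant, reflection positive probability measure on $\mathbb R^{(\mathbb Z/n\mathbb Z)^2}$. Let $f\ge0$ be a measurable function of the four fields of a square, invariant under the symmetries of the square, and let $f_B$ be its copy on the square $B$. For every tiling $\mathcal T$ and every $\mathcal F\subset\mathcal T$,
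\[
\Big\langle\prod_{B\in\mathcal F}f_B\Big\rangle_\nu\le\Big\langle\prod_{B\in\mathcal T}f_B\Big\rangle_\nu^{|\mathcal F|/|\mathcal T|}.
\]
\end{thm}

\subsection{Exponential moments}

Call a square \emph{mixed} if $\sigma$ is not constant on it, and put
\[
h_B\doteq\sum_{x\in B}(|\phi_x|-m)^2+\mathbf 1_{\{B\text{ is mixed}\}} .
\]
For any tiling $\mathcal T$ we have $\sum_{B\in\mathcal T}h_B\le H$. Apply item 1 of Proposition \ref{prop:pot} to the numerator below, and item 2 to the denominator:
\[
\Big\langle\prod_{B\in\mathcal T}e^{\kappa Nh_B}\Big\rangle_\mu\le\frac{\int e^{\kappa NH-NW}\,d\phi}{\int e^{-NW}\,d\phi}\le\Bigg(\frac{\int_{\mathbb R}e^{-\kappa N(|t|-m)^2}\,dt}{\int_{-m/2}^{m/2}e^{-CNt^2}\,dt}\Bigg)^{n^2}\le C_1^{|\mathcal T|}.
\]
The last step holds because both one-dimensional integrals lie between $cN^{-1/2}$ and $CN^{-1/2}$. By Theorems \ref{thm:RP} and \ref{thm:chess},
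\begin{equation}\label{eq:moment}
\Big\langle\prod_{B\in\mathcal F}e^{\kappa Nh_B}\Big\rangle_\mu\le C_1^{|\mathcal F|}\qquad\text{for every }\mathcal F\subset\mathcal T .
\end{equation}
For a single square, Jensen's inequality gives $\kappa N\langle h_B\rangle_\mu\le\log C_1$. This proves \eqref{eq:size}.

\subsection{Peierls' argument}

Let $\rho\doteq C_1e^{-\kappa N}$. We may assume $\rho\le5^{-4}$, since otherwise \eqref{eq:sign} is trivial. Among any $k$ distinct squares, at least $k/4$ belong to one tiling. So, by \eqref{eq:moment} and Markov's inequality,
\begin{equation}\label{eq:mixed}
\mu(k\text{ given squares are all mixed})\le\rho^{k/4}.
\end{equation}

View the squares as the vertices of the dual torus, and draw the dual edges that separate cells of opposite sign. Every dual vertex meets an even number of them. They therefore split into edge-disjoint self-avoiding cycles, all of whose vertices are mixed squares.

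Suppose that $\sigma_x\ne\sigma_y$, and fix a path from $x$ to $y$. The sign changes an odd number of times along it, so it crosses one of the cycles, $\gamma$, an odd number of times. Let $k\ge4$ be the length of $\gamma$. Then $\gamma$ has a vertex within sup-distance $k$ of $x$ or of $y$. This is obvious if $k\ge n$. If $k<n$, then $\gamma$ lifts to a simple closed curve in the plane, of diameter at most $k/2$. It thus bounds a set of cells within distance $k$ of $\gamma$, and by parity this set contains exactly one of $x,y$.

There are at most $2(2k)^2$ choices for such a vertex, and at most $4^k$ cycles of length $k$ through it. By \eqref{eq:mixed},
\[
\mu(\sigma_x\ne\sigma_y)\le\sum_{k\ge4}8k^2\,4^k\rho^{k/4}\le5^4\rho\sum_{k\ge4}8k^2\big(\tfrac45\big)^k\le Ce^{-\kappa N}.
\]
This proves \eqref{eq:sign}.\qed

\appendix

\section{Properties of the Dirac Operator}\label{app:Dirac}

\begin{proof}[Proof of Lemma \ref{lem:Dirac}]
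The operators $\nabla_\mu$ are real, antisymmetric and commute with each other. Multiplication by $(-1)^{u_0}$ commutes with $\nabla_1$ and anticommutes with $\nabla_0$. This gives items 1 and 2.

For item 3, consider the operators $T_1$, $(-1)^{u_1}T_0$ and
\[
(Rf)(u)\doteq(-1)^{u_0u_1}f(u_1,u_0).
\]
They preserve anti-periodicity because $L$ is even. The first two commute with both summands of $D$. The third satisfies $R^2=1$ and $R\nabla_0R=(-1)^{u_0}\nabla_1$, so it exchanges the two summands. Hence all three commute with $D$. Conjugating a multiplication operator by them translates its symbol by one site, or exchanges the axes. Since conjugation preserves determinants, item 3 follows.
\end{proof}

\end{document}
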